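\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{assumption*}{Assumption (Y)}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gg}{G^{geom}}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\title[Cubic iterated monodromy groups: a short proof]{Invariable generation and conjugacy of cubic profinite iterated monodromy groups: a short proof}
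\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a postcritically finite cubic polynomial such that no fiber over a finite postcritical point is contained in the critical orbits. Hlushchanka, Lukina and Wardell proved that the profinite geometric iterated monodromy group of $f$ is invariably generated by its standard generators, and that its conjugacy class depends only on the ramification portrait of $f$. We derive both statements from one lemma on commutators in a wreath product and one induction on the level of the tree. The same induction describes the group explicitly, by parity conditions read off from the two critical orbits.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we give a short proof of the main theorem of Hlushchanka, Lukina and Wardell \cite{HLW} on the iterated monodromy groups of cubic polynomials with two finite critical points. The theorem has two parts, one on invariable generation and one on conjugacy. We prove them together, by showing that any choice of conjugates of the standard generators generates the same explicit group.

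Theorems of this kind go back to Pink \cite{Pink} for quadratic polynomials, and to Adams and Hyde \cite{AH} for unicritical polynomials. In those cases the group acts cyclically on the first level of the tree. Here it acts as the full symmetric group $\Sym_3$, and our argument takes advantage of this.

\subsection{Profinite iterated monodromy groups}
Let $f$ be a cubic polynomial over a number field $K\subset\C$, viewed as a self-map of $\mathbb P^1(\C)$. We write $\deg(f,q)$ for its local degree at $q$, $C=C(f)$ for its set of critical points, and $P=P(f)=\bigcup_{k\ge1}f^k(C)$ for its postcritical set. Both sets contain $\infty$. We call $f$ \emph{postcritically finite} (PCF) if $P$ is finite.

Let $t$ be transcendental over $\C$. Joining each root $z$ of $f^n(z)-t$, $n\geq1$, to $f(z)$ gives a ternary tree $T$ with root $t$. The \emph{profinite geometric iterated monodromy group} $\Gg(f)$ is the Galois group, over $\overline K(t)$ or equivalently over $\C(t)$, of the field generated by the vertices of $T$; see \cite{Jones}. It is a closed subgroup of $\Aut(T)$. To compare different polynomials, we identify their trees with one fixed tree; this determines each group up to conjugacy. If $f$ is PCF, loops around the points of $P$ give a \emph{standard generating set} $\{g_p:p\in P\}$ of $\Gg(f)$, recalled in Section~\ref{sec-img}.

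\begin{defn}
A subset $S$ of a profinite group $G$ \emph{invariably generates} $G$ if no proper closed subgroup of $G$ contains a $G$-conjugate of every element of $S$.
\end{defn}

Several iterated monodromy groups are known to be defined by conditions on signs of permutations. Benedetto et al.\ showed this for $-2z^3+3z^2$ in \cite{BFHJY}. Dynamical Belyi maps were treated by Bouw, Ejder and Karemaker \cite{BEK}, and cubics with infinite colliding critical orbits by Benedetto et al.\ \cite{BDN}. San Mart\'in Mart\'inez \cite{SMM} obtained upper bounds of this form for some PCF cubics with short critical orbits. Most recently, Juul \cite{Juul} gave a general criterion for such a description in every degree $d\ge3$, through a detailed study of the kernels between consecutive levels, and applied it to Belyi maps and to polynomials with colliding critical points. We use none of these results.

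\subsection{Main results}
The \emph{ramification portrait} of $f$ is the directed graph on $C\cup P$ with $\deg(f,q)$ edges from each vertex $q$ to $f(q)$. The hypothesis of \cite{HLW} is the following.

\begin{assumption*}
Only one vertex of the ramification portrait has three incoming edges.
\end{assumption*}

That vertex must be $\infty$. So (Y) says that each fiber $f^{-1}(p)$, $p\in P\setminus\{\infty\}$, contains a point outside $C\cup P$. It follows that $f$ has two finite critical points $c_1,c_2$, both of local degree $2$, and that $f(c_1)\ne f(c_2)$.

\begin{thm}[{\cite[Thm.~1.5]{HLW}}]\label{thm-main}
Let $f$ be a PCF cubic polynomial over a number field satisfying \emph{(Y)}, and let $S=\{g_p:p\in P\}$ be a standard generating set of $\Gg(f)$.
\begin{enumerate}
\item\label{main-i} The finite set $S$ invariably generates $\Gg(f)$, and its element $g_\infty$ is transitive on every level of $T$.
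\item\label{main-ii} If $\tilde f$ is a cubic polynomial over a number field whose ramification portrait is isomorphic to that of $f$, then $\Gg(f)$ and $\Gg(\tilde f)$ are conjugate in $\Aut(T)$.
\end{enumerate}
\end{thm}

Our proof also identifies the group. For a point $p$, define the sequence $\nu(p)=(\nu_k(p))_{k\ge1}\in\F_2^{\N}$ by
\[
\nu_k(p)=\#\{i\in\{1,2\}: f^k(c_i)=p\} \bmod 2,
\]
and let $V(f)$ be the span of the sequences $\nu(p)$, $p\in P$. For $g\in\Aut(T)$, let $\eps(g)\in\F_2^\N$ record, level by level, the parity of the number of vertices at which $g$ has an odd local permutation, and let $g|_v$ be the section of $g$ at a vertex $v$; see Section~\ref{sec-trees}.

\begin{thm}\label{thm-explicit}
Let $f$ be as in Theorem~\ref{thm-main}. For a suitable labeling of $T$,
\[
\Gg(f)=\{g\in\Aut(T):\ \eps(g|_v)\in V(f)\text{ for every vertex }v\}.
\]
\end{thm}

\begin{cor}\label{cor-main}
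Let $f$ and $\tilde f$ be PCF cubic polynomials over number fields satisfying \emph{(Y)}.
\begin{enumerate}
\item\label{cor-i} The closure $\mathfrak C$ of the commutator subgroup of $\Gg(f)$ has index $|V(f)|$. In the labeling of Theorem~\ref{thm-explicit}, $\Gg(f)$ is regular branch over $\mathfrak C$, that is, $\mathfrak C\times\mathfrak C\times\mathfrak C\subseteq\mathfrak C$.
\item\label{cor-ii} The group $\Gg(\tilde f)$ is conjugate to a subgroup of $\Gg(f)$ if and only if $V(\tilde f)\subseteq V(f)$. The two groups are conjugate if and only if $V(\tilde f)=V(f)$.
\end{enumerate}
\end{cor}

The proof of Theorem~\ref{thm-main} in \cite{HLW} works with individual generators. It develops conjugacy criteria for systems of wreath recursions, and uses them to construct model generators \cite[Props.~2.10, 2.15 and~4.5]{HLW}. One induction shows that the model generators can be recovered from their conjugates and an odometer \cite[Thm.~5.1]{HLW}. A second induction, followed by a compactness argument, constructs an element that conjugates $\Gg(f)$ to the model \cite[Thm.~5.5]{HLW}.

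We work instead with commutator subgroups. Let $G_n$ be the group induced by $\Gg(f)$ on level $n$. We show that a subgroup of $G_{n+1}$ containing conjugates of all standard generators contains the whole kernel of $\eps$ on $G_n\wr\Sym_3$. Such a subgroup is determined by its image under $\eps$, and this image does not depend on the choice of conjugates. Thus no model generators, conjugacy criteria or simultaneous conjugation are needed.

\begin{rmk}
Some ingredients are taken from \cite{HLW}. The use of powers of the generators to produce elements with one trivial section comes from Step~2 of the proof of \cite[Thm.~5.1]{HLW}. The two commutator identities in Lemma~\ref{lem-comm} are standard in the theory of branch groups, and versions of them serve in \cite[Cor.~4.10 and Prop.~6.1]{HLW} to study branching and torsion. The parity homomorphisms are also standard; see \cite{Pink} and \cite[Ex.~7.3]{HLW}. What we add is the exact determination of the commutator subgroup, and its use as part of the induction hypothesis. The groups in Theorem~\ref{thm-explicit} belong to the family defined in \cite{Juul}; see Remark~\ref{rmk-juul}.
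\end{rmk}

\subsection{Directions for future work}
Theorem~\ref{thm-explicit} fails without (Y). For the Chebyshev polynomial $z^3-3z$, the group $G_2$ is dihedral of order $18$, whereas the parity conditions define a group of order $648$.

\begin{prob}
Find an analogue of Theorem~\ref{thm-explicit} for the PCF cubic polynomials with two finite critical points that do not satisfy \emph{(Y)}.
\end{prob}

\subsection{Organization of the paper}
Section~\ref{sec-trees} fixes notation and proves the commutator lemma. Section~\ref{sec-img} derives the properties of the standard generators that we need. Theorems~\ref{thm-main} and~\ref{thm-explicit} are proved in Section~\ref{sec-proof}, and Corollary~\ref{cor-main} in Section~\ref{sec-cor}. The only results quoted in the proofs are two general facts on iterated monodromy groups from \cite{Nek}, stated as (N1) and (N2) below.

\section{Actions on trees}\label{sec-trees}

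In this section, we recall the wreath product structure of $\Aut(T)$ and compute the commutator subgroups of certain subgroups of wreath products. Groups act on the right, and $[a,b]=aba^{-1}b^{-1}$.

\subsection{Wreath products and parities}
Let $\sX=\{1,2,3\}$. For a group $M$, the wreath product $M\wr\Sym_3=M^3\rtimes\Sym_3$ has the multiplication
\[
(a_1,a_2,a_3)\sigma\;(b_1,b_2,b_3)\tau=(a_1b_{1\sigma},\,a_2b_{2\sigma},\,a_3b_{3\sigma})\,\sigma\tau .
\]
For $a=(a_1,a_2,a_3)\sigma$ and $b=(b_1,b_2,b_3)\in M^3$, this gives
\begin{equation}\label{eq-conj}
aba^{-1}=(a_1b_{1\sigma}a_1^{-1},\ a_2b_{2\sigma}a_2^{-1},\ a_3b_{3\sigma}a_3^{-1}).
\end{equation}
So conjugation permutes the coordinates of $b$ and replaces each by an $M$-conjugate.

From now on, $T$ is the tree of finite words over $\sX$, $W=\Aut(T)$, and $W_n$ is the automorphism group of the subtree of words of length at most $n$. The \emph{section} $g|_v$ of $g$ at a word $v$ is defined by $(vu)\cdot g=(v\cdot g)(u\cdot g|_v)$. Writing $g=(g|_1,g|_2,g|_3)\sigma$, where $\sigma$ is the action of $g$ on $\sX$, identifies $W$ with $W\wr\Sym_3$ and $W_{n+1}$ with $W_n\wr\Sym_3$. We denote by $G_n$ the image in $W_n$ of a subgroup $G\subseteq W$. If $G$ is closed, then $g\in G$ if and only if the image of $g$ lies in $G_n$ for all $n$.

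Let $\eps_1(g)\in\F_2$ be the parity of $\sigma$, and define recursively
\begin{equation}\label{eq-eps}
\eps_{k+1}(g)=\eps_k(g|_1)+\eps_k(g|_2)+\eps_k(g|_3).
\end{equation}
By induction, $\eps_k\colon W\to\F_2$ is a homomorphism that factors through $W_k$. We write $\eps$ both for $(\eps_k)_{k\ge1}\colon W\to\F_2^\N$ and for $(\eps_1,\dots,\eps_n)\colon W_n\to\F_2^n$.

\subsection{Commutators in a wreath product}

\begin{lemma}\label{lem-comm}
Let $M$ be a group, and let $H\subseteq M\wr\Sym_3$ be a subgroup that maps onto $\Sym_3$. Suppose that for all $m\in M$ and all distinct $x,y\in\sX$ there is $b\in H\cap M^3$ with $b_x=m$ and $b_y=1$. Then
\[
[H,H]=\{(m_1,m_2,m_3)\sigma:\ \sigma\in\Alt_3,\ m_1m_2m_3\in[M,M]\}.
\]
\end{lemma}

\begin{proof}
The right-hand side $N$ is the kernel of a homomorphism from $M\wr\Sym_3$ to the abelian group $M/[M,M]\times\Sym_3/\Alt_3$. Hence $[H,H]\subseteq N$. Since $[H,H]$ maps onto $[\Sym_3,\Sym_3]=\Alt_3$, it remains to show that $[H,H]$ contains $N\cap M^3$.

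For $m,m'\in M$, the group $H$ has elements of the forms $(m,1,*)$ and $(m',*,1)$, and their commutator is $([m,m'],1,1)$. The same holds in the other coordinates, so $[M,M]^3\subseteq[H,H]$.

Now take $b=(m,1,*)\in H$, and take $a\in H$ mapping to $(1\,2)$. By \eqref{eq-conj}, $[b,a]$ is congruent to $(m,m^{-1},1)$ modulo $[M,M]^3$. Thus $(m,m^{-1},1)\in[H,H]$, and likewise $(1,m,m^{-1})\in[H,H]$. These elements and $[M,M]^3$ generate $N\cap M^3$.
\end{proof}

\section{Iterated monodromy groups and their standard generators}\label{sec-img}

In this section, $f$ is a PCF cubic polynomial. We recall the topological description of $\Gg(f)$, and then record what Assumption (Y) says about the generators.

\subsection{The iterated monodromy action}
Put $U=\mathbb P^1(\C)\setminus P$ and fix $z_0\in U$. The group $\pi_1(U,z_0)$ acts by path lifting on the preimage tree $\bigsqcup_{n\geq0} f^{-n}(z_0)$. Write $f^{-1}(z_0)=\{z_1,z_2,z_3\}$, and for each $x\in\sX$ choose a path $\ell_x$ in $U$ from $z_0$ to $z_x$. We use the following facts.
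\begin{enumerate}[label=(N\arabic*)]
\item \cite[Prop.~6.4.2]{Nek} Up to an isomorphism of trees, $\Gg(f)$ is the closure of the image of $\pi_1(U,z_0)$ in the automorphism group of the preimage tree.
\item \cite[Sec.~5.2]{Nek} The preimage tree can be identified with $T$ so that the following holds. If $\gamma$ is a loop at $z_0$ whose $f$-lift $\gamma_x$ starting at $z_x$ ends at $z_y$, then $\gamma$ sends $x$ to $y$, and its section at $x$ is the action of the loop $\ell_x\gamma_x\ell_y^{-1}$.
\end{enumerate}
We fix this labeling and write $G=\Gg(f)\subseteq W$.

For $p\in P$, let $\gamma_p$ be a loop in $U$ that follows a path from $z_0$ to a small circle around $p$, goes once around the circle in the positive direction, and returns along the path. Let $g_p\in G$ be its action. If these loops meet only at $z_0$, then $\{g_p:p\in P\}$ is called a \emph{standard generating set}. We fix such a set, and put $g_q=1$ for $q\notin P$. The next statement is well known; compare \cite[Prop.~3.5]{HLW}.

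\begin{prop}\label{prop-gen}
The group $G$ and its standard generators have the following properties.
\begin{enumerate}
\item\label{gen-i} For all $n$, we have $G_{n+1}\subseteq G_n\wr\Sym_3$.
\item\label{gen-ii} For all $n$, the images of the $g_p$ with $p\ne\infty$ generate $G_n$, and $g_\infty$ is transitive on $\sX^n$.
\item\label{gen-iii} For $p\in P$, the cycles of $g_p$ on $\sX$ correspond bijectively to the points $q\in f^{-1}(p)$. The cycle of $q$ has length $e=\deg(f,q)$, and for every letter $x$ in it, $(g_p^e)|_x$ is conjugate to $g_q$ in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Part~\ref{gen-i} follows from (N2). Part~\ref{gen-ii} holds because the loops $\gamma_p$ with $p\ne\infty$ generate $\pi_1(U,z_0)$, and because $f^n$ is totally ramified over $\infty$.

The preimage of a small circle around $p$ consists of one small circle around each $q\in f^{-1}(p)$, which covers it with degree $e=\deg(f,q)$. This gives the cycles in Part~\ref{gen-iii}. By (N2), $(g_p^e)|_x$ is the action of a loop that is freely homotopic in $U$ to the positively oriented circle around $q$. Such a loop is conjugate to $\gamma_q$ in $\pi_1(U,z_0)$ if $q\in P$, and is null-homotopic otherwise.
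\end{proof}

\subsection{Consequences of Assumption (Y)}

\begin{lemma}\label{lem-Y}
Suppose that $f$ satisfies \emph{(Y)}.
\begin{enumerate}
\item\label{Y-i} For $q\in P$, the element $g_{f(q)}^{\deg(f,q)}$ fixes $\sX$ pointwise, and its section at some letter is $G$-conjugate to $g_q$. If $q\ne\infty$, its section at some other letter is trivial.
\item\label{Y-ii} For $p\in P$, we have $\eps(g_p)=\nu(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts rest on Proposition~\ref{prop-gen}\ref{gen-iii}, which gives Part~\ref{Y-i} at once for $q=\infty$. Let $q\ne\infty$, $p=f(q)$ and $e=\deg(f,q)$, and let $x$ be a letter in the cycle of $q$. Then $g_p^e$ fixes $x$, and its section there is conjugate to $g_q$. By (Y), $f^{-1}(p)$ contains a point outside $C\cup P$. This point is not $q$, so its cycle is a fixed letter $y\ne x$, and $g_p|_y=1$. Hence $(g_p^e)|_y=1$, and $g_p^e$ fixes two letters and therefore all three.

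For Part~\ref{Y-ii}, note that $g_p$ acts on $\sX$ as a transposition exactly when $p$ is one of the two distinct points $f(c_1),f(c_2)$. So $\eps_1(g_p)=\nu_1(p)$. The product of the sections of $g_p$ along the cycle of $q$, starting at $x$, is $(g_p^e)|_x$, a conjugate of $g_q$. Also $\nu(q)=0$ for $q\notin P$. Hence, by \eqref{eq-eps} and induction on $k$,
\[
\eps_{k+1}(g_p)=\sum_{q\in f^{-1}(p)}\eps_k(g_q)=\sum_{q\in f^{-1}(p)}\nu_k(q)=\nu_{k+1}(p).\qedhere
\]
\end{proof}

\section{Invariable generation and conjugacy}\label{sec-proof}

In this section, we prove Theorems~\ref{thm-main} and~\ref{thm-explicit}. Both follow from one statement about the finite groups $G_n$. We keep the notation of Section~\ref{sec-img}, assume (Y), and write $g_p$ also for the image of $g_p$ in $G_n$.

\subsection{The groups at finite levels}
Let $V_n\subseteq\F_2^n$ be the projection of $V(f)$ to the first $n$ coordinates. Define subgroups $E_n\subseteq W_n$, which depend only on $V(f)$, by
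\begin{equation}\label{eq-E}
E_0=1,\qquad E_{n+1}=\{g\in E_n\wr\Sym_3:\ \eps(g)\in V_{n+1}\}.
\end{equation}

\begin{thm}\label{thm-level}
Let $n\ge0$, and let $H\subseteq G_n$ be a subgroup that contains a $G_n$-conjugate of $g_p$ for every $p\in P$. Then
\[
H=E_n\qquad\text{and}\qquad [H,H]=H\cap\ker\eps .
\]
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Assume the theorem for $n$, and put $M=G_n$. Applied to $M$ itself, the theorem gives
\begin{equation}\label{eq-ind}
M=E_n\qquad\text{and}\qquad[M,M]=M\cap\ker\eps .
\end{equation}
Let $H\subseteq G_{n+1}\subseteq M\wr\Sym_3$ contain a $G_{n+1}$-conjugate $h_p$ of each $g_p$. We check the hypotheses of Lemma~\ref{lem-comm} in Steps~1 and~2, and apply it in Step~3.

\smallskip
{\bf Step 1.} The elements $h_\infty$ and $h_{f(c_1)}$ act on $\sX$ as a $3$-cycle and a transposition. So $H$ maps onto $\Sym_3$.

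\smallskip
{\bf Step 2.} Fix distinct $x,y\in\sX$, and consider the following subgroups of $M$:
\[
B=\{b_x:\ b\in H\cap M^3\},\qquad D=\{b_x:\ b\in H\cap M^3,\ b_y=1\}.
\]
The condition $b_y=1$ defines a normal subgroup of $H\cap M^3$, so $D$ is normal in $B$. We claim that $D=M$.

Let $q\in P$. By Lemma~\ref{lem-Y}\ref{Y-i} and \eqref{eq-conj}, the element $h_{f(q)}^{\deg(f,q)}$ lies in $H\cap M^3$, one of its coordinates is $M$-conjugate to $g_q$, and another is trivial if $q\ne\infty$. By Step~1 and \eqref{eq-conj}, after conjugating by an element of $H$ we may assume that these coordinates are in positions $x$ and $y$, respectively. So $B$ contains an $M$-conjugate of every $g_q$, and $D$ contains an $M$-conjugate of every $g_q$ with $q\ne\infty$.

The induction hypothesis now gives $B=E_n=M$. Thus $D$ is normal in $M$, and so it contains the elements $g_q$, $q\ne\infty$, themselves. They generate $M$ by Proposition~\ref{prop-gen}\ref{gen-ii}, which proves the claim.

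\smallskip
{\bf Step 3.} By Lemma~\ref{lem-comm} and \eqref{eq-ind}, the group $[H,H]$ consists of all $(m_1,m_2,m_3)\sigma\in E_n\wr\Sym_3$ with $\sigma$ even and $\eps(m_1)+\eps(m_2)+\eps(m_3)=0$. By \eqref{eq-eps}, this says that
\[
[H,H]=(E_n\wr\Sym_3)\cap\ker\eps .
\]
Hence $[H,H]=H\cap\ker\eps$, and $H$ is the full preimage of $\eps(H)$ in $E_n\wr\Sym_3$. Since $\eps(h_p)=\eps(g_p)$ and the $g_p$ generate $G_{n+1}$, Lemma~\ref{lem-Y}\ref{Y-ii} gives $\eps(H)=\eps(G_{n+1})=V_{n+1}$. Therefore $H=E_{n+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Taking $H=G_n$ in Theorem~\ref{thm-level} shows that $G_n=E_n$ for all~$n$.

\emph{Part~\ref{main-i}.} Let $H\subseteq G$ be a closed subgroup containing a $G$-conjugate of each $g_p$. By Theorem~\ref{thm-level}, $H_n=E_n=G_n$ for all $n$, so $H=G$. The transitivity of $g_\infty$ is part of Proposition~\ref{prop-gen}\ref{gen-ii}.

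\emph{Part~\ref{main-ii}.} The polynomial $\tilde f$ is PCF and satisfies (Y), as these are properties of the portrait. The points $c_1,c_2$ are the vertices of the portrait with exactly two outgoing edges, and $f^k(c_i)$ is found by following $k$ edges from $c_i$. Hence $V(\tilde f)=V(f)$, and $f$ and $\tilde f$ define the same groups $E_n$. So $\Gg(f)$ and $\Gg(\tilde f)$ are equal when both trees are labeled as in (N2), and they are conjugate for any other labelings. \qed

\subsection{Proof of Theorem~\ref{thm-explicit}}
By \eqref{eq-E} and induction, the image of $g\in W$ lies in $E_n=G_n$ if and only if, for every word $v$ of length $j<n$, the first $n-j$ terms of $\eps(g|_v)$ form an element of $V_{n-j}$. Since $V(f)$ is finite, this holds for all $n$ if and only if $\eps(g|_v)\in V(f)$ for all $v$. \qed

\section{Branch properties and inclusions of groups}\label{sec-cor}

We end with some consequences of Theorem~\ref{thm-explicit}. They are not needed for Theorem~\ref{thm-main}.

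\begin{proof}[Proof of Corollary~\ref{cor-main}]
Lemma~\ref{lem-Y}\ref{Y-ii} gives $\eps(G)=V(f)$. Clearly $\mathfrak C\subseteq G\cap\ker\eps$. Conversely, by Theorem~\ref{thm-level}, an element of $G\cap\ker\eps$ maps into $[G_n,G_n]$ for every $n$, and so it lies in $\mathfrak C$. Thus $G/\mathfrak C\cong V(f)$. If $a_1,a_2,a_3\in\mathfrak C$, then $(a_1,a_2,a_3)$ lies in $\ker\eps$ by \eqref{eq-eps}, and then in $G$ by Theorem~\ref{thm-explicit}. This proves Part~\ref{cor-i}.

In Part~\ref{cor-ii}, the conditions are sufficient by Theorem~\ref{thm-explicit}. They are necessary because conjugate subgroups of $W$ have the same image under $\eps$.
\end{proof}

\begin{ex}
Suppose that the orbits of $c_1$ and $c_2$ are disjoint, and that $f(c_i)$ has preperiod $s_i$ and period $m_i$. As $p$ runs over the orbit of $f(c_i)$, the sequences $\nu(p)$ span the space
\[
\{u\in\F_2^\N:\ u_{k+m_i}=u_k\text{ for all }k>s_i\},
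\]
and $V(f)$ is the sum of these two spaces. Let $\tilde f$ be another such polynomial satisfying (Y). If for each $i$ there is $j$ with $\tilde s_i\le s_j$ and $\tilde m_i\mid m_j$, then $\Gg(\tilde f)$ is conjugate to a subgroup of $\Gg(f)$. This contains \cite[Thm.~1.9]{HLW}.
\end{ex}

\begin{rmk}\label{rmk-juul}
The space $V(f)$ is finite, and the proof of Lemma~\ref{lem-Y} shows that it is invariant under the shift. It is therefore the solution space of a single linear recurrence $\sum_{i=1}^{\ell}\lambda_iu_{k+i}=0$, $k\ge0$. By \eqref{eq-eps}, the conditions of Theorem~\ref{thm-explicit} reduce to the one relation $\sum_i\lambda_i\eps_i(g|_v)=0$ at each vertex $v$. The permutation induced by $g$ on $\sX^i$ has parity $\eps_1(g)+\dots+\eps_i(g)$, so $G$ is one of the groups denoted $B^I_{\ell,\infty}$ in \cite{Juul}. For $f(z)=-2z^3+3z^2$, both finite critical points are fixed, and the relation is $\eps_1+\eps_2=0$. It says that every section is even on $\sX^2$, which is the description found in \cite{BFHJY}.
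\end{rmk}

\end{document}
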